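\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{$q$-thermostatistics of the ideal Fermi gas:\\
the thermodynamic limit for every $q$ and a two-temperature phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the maximum-entropy problem of Tsallis statistics, with escort constraints on energy and particle number, for an ideal Fermi gas of large volume $V$. The index $q>0$ is arbitrary and may depend on $V$. For $q<1$, with the cutoff treated exactly, the relative entropy between the escort state and the Fermi--Dirac state is at most $\frac12\ln V+O(1)$, uniformly in $q$, and the equation of state is the conventional one. For $q>1$ an equilibrium state exists only for a bounded band, and its limit is determined by the concave envelope of $e^{\kappa s}$, where $\kappa=\lim(q-1)V$ and $s$ is the usual entropy density. Above a sharp threshold in $\kappa$ the gas becomes a mixture of Fermi--Dirac states with one chemical potential and different temperatures. At fixed $q>1$ these degenerate into the Fermi sea and the infinite-temperature state. We also obtain the leading finite-size correction to the occupation numbers, which resums the known expansion in $q-1$.

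\bigskip\noindent
PACS: 05.30.-d, 05.30.Ch, 05.30.Fk

\noindent
KEYWORDS: Tsallis statistics, Optimal Lagrange multipliers, Thermodynamic limit, Ideal Fermi gas
\end{abstract}

\maketitle

\section{Introduction}

Nonextensive thermostatistics selects the equilibrium density operator by maximizing the Tsallis entropy~\cite{tsallis}
\be
S_q=\frac{1-\tr\hat\rho^{\,q}}{q-1}\qquad(k_B=1).
\ee
In the formulation of Tsallis, Mendes and Plastino~\cite{TMP}, the prior information consists of mean values in the escort state $\hat P$,
\be
\langle\hat O\rangle_q=\tr(\hat P\hat O),\qquad
\hat P=\hat\rho^{\,q}/\tr\hat\rho^{\,q}.
\ee
The method of optimal Lagrange multipliers (OLM)~\cite{OLM} writes the stationary state of the grand canonical problem as
\be
\hat\rho=\bar Z_q^{-1}\,e_q\big(-\beta[\hat H-U_q-\mu(\hat N-N_q)]\big),
\qquad e_q(z)=[1+(1-q)z]^{1/(1-q)},
\label{olm}
\ee
where $T=1/\beta$ is the physical temperature.

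Equation~(\ref{olm}) is implicit, because $U_q$ and $N_q$ must be reproduced by the state in which they appear. Since they are extensive, this self-consistency cannot be treated as a small correction in a large system, even when $q$ is close to one.

\subsection*{Our aim}

Most applications to fermions use the factorization approximation of B\"uy\"ukk{\i}l{\i}\c{c} {\it et al.}~\cite{FA}. Mart\'{\i}nez, Pennini, Plastino and Portesi~\cite{MPPP} went beyond it by writing $\bar Z_q$ and the occupation numbers as exact sums over configurations. They studied the thermodynamic limit for $q>1$ by formal expansions, and left it open for $q<1$ because of the cutoff. Hasegawa~\cite{hasegawa}, using the integral representations of Ref.~\cite{RML}, obtained the occupation numbers to first order in $q-1$, an interpolation formula, and numerical solutions for a flat band with $q>1$. Parvan and Bhattacharyya~\cite{PB} derived exact series for the two other averaging schemes and found that they diverge on the heavy-tailed side of $q=1$. Related obstructions appear in Refs.~\cite{naudts,LB}.

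Parts of the large-volume picture are also known. For $q<1$ the Tsallis weight is that of a finite heat bath~\cite{PP}, so one expects equivalence with the Gibbs ensemble. Giudice {\it et al.}~\cite{giudice} argued this for the R\'enyi ensemble that corresponds to $q=1/2$, assuming a Gaussian density of states. Bunte and Lapidoth~\cite{BL} proved that the maximal R\'enyi entropy rate of a cost-constrained process is the Shannon value for orders above one, and the logarithm of the size of the support for orders below one. The scaling $q-1\propto1/V$ was used by Botet {\it et al.}~\cite{botet} for a spin model. Parvan~\cite{parvan} applied it to a Maxwell--Boltzmann gas, keeping the largest term of a truncated series, and found a single effective temperature.

We solve here the self-consistent Fermi problem in the thermodynamic limit, for fixed $q$ and for $q$ tending to one at any rate, and we determine the state and the multipliers as well as the entropy. The main finding, which to our knowledge is new, is that the single-temperature description fails at a finite value of $(q-1)V$, beyond which the solution is still explicit.

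Section~\ref{S2} recasts the OLM equations as a minimum principle, and Sec.~\ref{S3} applies it to fermions. The cases $q<1$ and $q>1$ are solved in Secs.~\ref{S4} and~\ref{S5}. Section~\ref{S6} gives the finite-size correction and compares it with earlier formulas. Technical estimates are proved in two appendices.

\section{The OLM procedure as a minimum principle}
\label{S2}

Let $\hat X=(\hat H,\hat N)$, with eigenvalue $X_\sigma$ in the occupation configuration $\sigma$. We prescribe
\be
\langle\hat X\rangle_q=Vx,\qquad x=(u,n),
\label{constr}
\ee
and write $\delta X_\sigma=X_\sigma-Vx$ and $\lambda=(\beta,-\beta\mu)$. Regard
\be
\bar Z_q(\lambda)=\sum_\sigma e_q(-\lambda\cdot\delta X_\sigma)
\ee
as a function of $\lambda\in\mathbb R^2$ at fixed $x$. When $1+(1-q)z\le0$ we set $e_q(z)=0$ for $q<1$, which is Tsallis' cutoff, and $e_q(z)=+\infty$ for $q>1$. Then $e_q$ is convex and nondecreasing, with $e_q'=e_q^{\,q}$. Moreover $e_q\le\exp$ for $q<1$, and $e_q\ge\exp$ for $q>1$.

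Suppose that $\bar Z_q(\lambda)$ attains its minimum, denoted simply by $\bar Z_q$, at a point $\lambda_V$ near which it is finite and differentiable. Put
\be
\ell_\sigma=1+(q-1)\,\lambda_V\cdot\delta X_\sigma .
\ee
The gradient vanishes, so $\sum e_q^{\,q}\,\delta X_\sigma=0$. Hence $\sum e_q=\sum\ell_\sigma e_q^{\,q}=\sum e_q^{\,q}$, and both
\be
\rho_\sigma=e_q(-\lambda_V\cdot\delta X_\sigma)/\bar Z_q,\qquad
P_\sigma=e_q(-\lambda_V\cdot\delta X_\sigma)^q/\bar Z_q
\label{state}
\ee
are normalized. The distribution $P$ is the escort of $\rho$ and satisfies (\ref{constr}), and $\tr\hat\rho^{\,q}=\bar Z_q^{\,1-q}$.

This state is the unique global maximum of $S_q$, by a standard duality argument. Let $\hat\rho'$ be any density operator obeying (\ref{constr}), with diagonal elements $p_\sigma$. The constraints give $\tr\hat\rho'^{\,q}=\sum\ell_\sigma\langle\sigma|\hat\rho'^{\,q}|\sigma\rangle$. Jensen's inequality followed by H\"older's yields
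\begin{align}
\tr\hat\rho'^{\,q}&\le\sum_{\ell_\sigma>0}\ell_\sigma p_\sigma^{\,q}\le\bar Z_q^{\,1-q}&&(q<1),\\
\tr\hat\rho'^{\,q}&\ge\sum_{\sigma}\ell_\sigma p_\sigma^{\,q}\ge\bar Z_q^{\,1-q}&&(q>1).
\end{align}
In both cases $S_q[\hat\rho']\le S_q[\hat\rho]$. Equality forces $p_\sigma=\rho_\sigma$ and forces $\hat\rho'$ to be diagonal.

\section{Fermi gas in the generalized grand canonical ensemble}
\label{S3}

Take $\hat H=\sum_k\epsilon_k\hat n_k$ and $\hat N=\sum_k\hat n_k$, with $\epsilon_k\ge0$. We assume that the number $\mathcal N_V(E)$ of levels up to $E$ satisfies
\be
V^{-1}\mathcal N_V(E)\to\int_0^E D(\epsilon)\,d\epsilon,
\label{dos}
\ee
where $D$ is continuous and positive on an interval $(0,\Lambda)$. Two kinds of spectra are considered.
\begin{itemize}
\item A {\it band} has $\Lambda<\infty$ and $M$ levels, all in $[0,\Lambda]$. Then $M/V\to m=\int D\,d\epsilon$.
\item An {\it unbounded spectrum} has $\Lambda=\infty$ and $\mathcal N_V(E)\le KV(1+E)^b$, and at fixed $V$ the function $\mathcal N_V(E)$ grows at least like a positive power of $E$. This includes the gases of Ref.~\cite{MPPP}, for which $D\propto\epsilon^{b-1}$.
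\end{itemize}
Here and below, $K$ denotes positive constants that do not depend on $V$ and may change from line to line.

We recall the conventional theory. Let $v=(\epsilon,1)$, $v_k=(\epsilon_k,1)$ and $f(\xi)=1/(e^\xi+1)$. In the Fermi--Dirac (FD) state $G_\lambda$ the levels are independent, with mean occupations $f(\lambda\cdot v_k)$. One has
\be
\psi_V(\lambda)\equiv\frac1V\ln\sum_\sigma e^{-\lambda\cdot\delta X_\sigma}
\ \to\ \psi(\lambda)=\lambda\cdot x+\int\ln(1+e^{-\lambda\cdot v})\,D\,d\epsilon
\ee
locally uniformly with all derivatives ($\beta>0$ is required for an unbounded spectrum). The Hessian of $\psi$ is positive definite, and $\nabla\psi=x-y(\lambda)$, where $y(\lambda)=\int v f(\lambda\cdot v)D\,d\epsilon$.

Throughout, $x$ is fixed and equal to $y(\lambda_0)$, where $\lambda_0=(1,-\mu_0)/T_0$ and $0<T_0<\infty$. For large $V$ there is then an FD state $G=G_{\lambda_G}$ whose means are exactly $Vx$, and $\lambda_G\to\lambda_0$. Its occupation numbers are denoted by $f_k$ and its entropy by $S_V(x)=V\psi_V(\lambda_G)$.

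At fixed $\mu$, let $s(T)$ and $h(T)$ be the FD densities of entropy and of $\hat H-\mu\hat N$. The corresponding specific heat is
\be
c(T)=h'(T)=Ts'(T)=\int g\Big(\frac{\epsilon-\mu}{T}\Big)D\,d\epsilon,
\qquad g(\xi)=\frac{\xi^2}{4\cosh^2(\xi/2)}.
\label{c}
\ee

\result{1}{Let $V$ be large. For $q<1$ and either kind of spectrum, and for $q>1$ and a band, the entropy has a unique maximizer, given by (\ref{state}). For $q>1$ and an unbounded spectrum it has none.}

The point $Vx$ is the mean of a distribution of full support, so it is interior to the convex hull of the $X_\sigma$. Therefore $\bar Z_q(\lambda)\to\infty$ as $|\lambda|\to\infty$. Being lower semicontinuous, $\bar Z_q(\lambda)$ attains its minimum. In the cases listed, it is finite on a nonempty open set and differentiable there. This set is the whole plane or the half-plane $\beta>0$ when $q<1$, and an open polygon when $q>1$. Section~\ref{S2} now applies.

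For the last assertion we mix in a small component of large entropy, as in Ref.~\cite{BL}. The $2^j$ configurations of the lowest $j$ levels have $|X_\sigma|\le j^A$ for some $A$ and all large $j$. Give their uniform distribution the weight $j^{-A-1}$. Since $Vx$ is an interior point, the remaining weight can be placed on finitely many configurations so that the resulting escort state $\hat P'$ obeys (\ref{constr}). Then
\[
(\tr\hat\rho'^{\,q})^{-1/q}=\tr\hat P'^{\,1/q}\ge j^{-(A+1)/q}\,2^{\,j(1-1/q)}\to\infty .
\]
Thus $\sup S_q=1/(q-1)$, a value that no state attains. The same $2^j$ configurations show that the sum defining $\bar Z_q$ diverges, as found for the other schemes in Ref.~\cite{PB}.

\section{Ideal Fermi gas results for $q<1$}
\label{S4}

Let $\mathcal D(P\|G)=\sum P_\sigma\ln(P_\sigma/G_\sigma)$ be the relative entropy. No constant in this section depends on $q$.

\result{2}{For either kind of spectrum there is a constant $L$ such that, for all large $V$ and all $0<q<1$,
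\be
0\le\mathcal D(P\|G)\le S_V(x)-\ln\bar Z_q\le\tfrac12\ln V+L,
\label{KL}
\ee
\be
\sum_k\big(\langle\hat n_k\rangle_q-f_k\big)^2\le\tfrac14\ln V+\tfrac12L .
\label{l2}
\ee
As $V\to\infty$, uniformly in $q$, one has $\lambda_V\to\lambda_0$. Also $\langle\hat n_k\rangle_q-f_k\to0$, uniformly in $q$ and for $\epsilon_k$ in compact subsets of $(0,\Lambda)$.}

\subsection{Entropy and correlations}

Every configuration with $\lambda_V\cdot\delta X_\sigma\le0$ survives the cutoff and contributes at least one to $\bar Z_q$. Appendix~\ref{AA} shows that {\it any} closed half-plane containing $Vx$ holds at least $V^{-1/2}e^{S_V(x)-L}$ configurations. This proves the last inequality of (\ref{KL}) without any knowledge of $\lambda_V$.

Since $\langle\ell\rangle_q=1$, Jensen's inequality gives
\[
-\sum P_\sigma\ln P_\sigma=\ln\bar Z_q-\frac q{1-q}\langle\ln\ell\rangle_q\ge\ln\bar Z_q .
\]
Since $P$ and $G$ have the same means, $-\sum P_\sigma\ln G_\sigma=S_V(x)$. This completes the proof of (\ref{KL}).

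Relative entropy with respect to a product state is superadditive, a device familiar from Ref.~\cite{csiszar}. Combined with Pinsker's inequality, it gives for the marginals on any disjoint groups of levels $B_1,B_2,\dots$
\be
\sum_i\|P_{B_i}-G_{B_i}\|_1^2\le\ln V+2L .
\ee
Single levels give (\ref{l2}), and larger groups bound the correlations between levels.

For any set $\mathcal A$ of configurations we also have
\be
P(\mathcal A)\le\frac{\mathcal D(P\|G)+\ln2}{-\ln G(\mathcal A)},\qquad
\rho(\mathcal A)\le V^K\,G(\mathcal A)^{1/2}.
\label{transfer}
\ee
The first bound follows by coarse-graining $\mathcal D$ to $\mathcal A$ and its complement. The second is proved in Appendix~\ref{AA}. Under $G$, a fixed deviation of the filling fraction of an energy window has probability at most $2e^{-V/K}$, by Hoeffding's inequality. Hence these fractions converge in probability to their FD values under both $P$ and $\rho$.

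\subsection{Temperature and chemical potential}

To obtain the equation of state we must still identify the multipliers. Let $q\in(0,1)$ depend on $V$ in any way. Choose $j+j'$ distinct energies in $(0,\Lambda)$, surround them by disjoint windows of half-width $\delta$, and pick one level in each window. Let $A$ be the indicator that the first $j$ levels are empty and the other $j'$ are filled. Let $B$ be the indicator of the opposite pattern.

Reversing these occupations maps $\{A=1\}$ bijectively onto $\{B=1\}$, and changes $\lambda_V\cdot X_\sigma$ by a fixed amount $Y$. By convexity,
\[
Y\,e_q(z-Y)^q\le e_q(z)-e_q(z-Y)\le Y\,e_q(z)^q ,
\]
and this remains true across the cutoff. Setting $z=-\lambda_V\cdot\delta X_\sigma$ and summing over $\{A=1\}$, we get
\be
Y\langle B\rangle_q\le\tr\hat\rho\,(A-B)\le Y\langle A\rangle_q .
\label{flip}
\ee

Now average (\ref{flip}) over the choice of levels. Let $d\in\mathbb R^2$ be the sum of $v$ over the centers of the first $j$ windows, minus its sum over the other centers. Then $|Y-\lambda_V\cdot d|\le(j+j')|\beta_V|\delta$. The averages of $A$ and $B$ are products of filling fractions and their complements. As $V\to\infty$ and then $\delta\to0$, their means tend, under both $P$ and $\rho$, to $A_0$ and $A_0e^{-\lambda_0\cdot d}$ for some $A_0>0$.

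Taking $j=1$ and $j'=0$ gives $|\lambda_V\cdot v|\le K+|\beta_V|\delta$ at the center of the window. We use this at two energies more than $2\delta$ apart and conclude that $\lambda_V$ is bounded. Any limit point $\lambda$ then satisfies
\be
1-e^{-\lambda_0\cdot d}\le\lambda\cdot d\le e^{\lambda_0\cdot d}-1 .
\ee
With $j=j'=1$ we may take $d=(\tau,0)$, and letting $\tau\to0^+$ gives $\beta=1/T_0$. With $j=j'+1$ large enough we may take $d=(\mu_0,1)$, even if $\mu_0$ lies outside the spectrum. Then $\lambda_0\cdot d=0$, so $\lambda\cdot d=0$. Thus $\lambda=\lambda_0$.

In particular $\beta_V>0$ for large $V$. Exchanging the occupations of two levels then shows that $\langle\hat n_k\rangle_q$ is nonincreasing in $\epsilon_k$. A fixed deviation from $f_k$ at an interior level would therefore force half that deviation on at least $V/K$ neighboring levels, contradicting (\ref{l2}). This completes the proof of Result~2.

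\section{The thermodynamic limit for $q>1$}
\label{S5}

In view of Result~1 we consider a band. Put
\[
\nu=\frac1{q-1},\qquad\kappa_V=(q-1)V\to\kappa\in[0,\infty].
\]
We say that $P$ converges to a mixture of FD states if each correlation $\langle\hat n_{k_1}\cdots\hat n_{k_j}\rangle_q$ approaches that of the mixture, uniformly in the choice of the $j$ distinct levels.

The attainable densities form the compact convex set $\mathcal K=\{\int v\,p\,D\,d\epsilon:0\le p(\epsilon)\le1\}$. It is the limit of the convex hulls of the points $X_\sigma/V$, because their support functions converge. Its interior consists of the points $y(\lambda)$. The conventional entropy density $s(y)$ is continuous on $\mathcal K$ and smooth in the interior, and
\be
\psi(\lambda)=\max_{y\in\mathcal K}\,[\,s(y)-\lambda\cdot(y-x)\,],
\label{legendre}
\ee
with the maximum attained only at $y(\lambda)$. An FD state has $\beta>0$ exactly when its energy per particle is below the mean band energy $\bar\epsilon$. In particular $u<n\bar\epsilon$.

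We shall use three bounds:
\be
\ell_{\min}\equiv\min_\sigma\ell_\sigma\ge2^{-(q-1)M},\qquad
|\kappa_V\lambda_V|\le K,\qquad|\lambda_V|\le K .
\label{apriori}
\ee
The first follows from $\ell_\sigma^{-\nu}\le\bar Z_q\le\bar Z_q(0)=2^M$. For the others, note that the convex hull of the $X_\sigma/V$ contains a fixed disc about $x$. Some configuration therefore has $\lambda_V\cdot\delta X_\sigma\le-V|\lambda_V|/K$. For this configuration, $\ell_\sigma>0$ gives the second bound, and $e^{-\lambda_V\cdot\delta X_\sigma}\le\bar Z_q\le2^M$ gives the third.

The Hilhorst representation (Appendix~\ref{AB}) expresses $P$ as a mixture of FD states,
\be
P=\int_0^\infty\pi_V(dt)\,G_{t\lambda_V},\qquad
\pi_V(dt)=\frac{\nu^\nu e^{-\nu}}{\Gamma(\nu)\,\bar Z_q}\,e^{V\Phi_V(t)}\,dt ,
\label{mix}
\ee
where $\pi_V$ is a probability measure and
\be
\Phi_V(t)=\psi_V(t\lambda_V)-\frac{t-1-\ln t}{\kappa_V}.
\label{Phi}
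\ee

\subsection{Finite $(q-1)V$}

\result{3}{If $\kappa=0$, then $\lambda_V\to\lambda_0$ and $P\to G_{\lambda_0}$. If $0<\kappa<\infty$, let $F$ be the least concave function on $\mathcal K$ with $F\ge e^{\kappa s}$. Then $F$ is differentiable at $x$, and
\be
\frac{\ln\bar Z_q}V\to\frac{\ln F(x)}\kappa,\qquad
\lambda_V\to\frac{\nabla F(x)}{\kappa F(x)}\equiv\frac{(1,-\mu)}T,\qquad T>0 .
\label{envelope}
\ee
The tangent plane of $F$ at $x$ touches $e^{\kappa s}$ at finitely many points $y_i$. They are the densities of FD states $G_i$ with the common chemical potential $\mu$ and temperatures $T_i$. Every subsequence has a further subsequence along which
\be
P\to\sum_iw_iG_i,\qquad\sum_iw_iy_i=x,\qquad\sum_iw_iT_i=T ,
\label{limitmix}
\ee
for some probabilities $w_i$. If the $y_i$ are affinely independent, in particular if there are at most two, the $w_i$ are unique and the whole sequence converges.}

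By (\ref{apriori}) we may pass to a subsequence on which $\lambda_V\to\lambda$.

Suppose first that $\kappa=0$. We have $0\le\psi_V(t\lambda_V)\le K(1+t)$, while $t-1-\ln t\ge(1+t)/K$ outside any fixed neighborhood of $t=1$. Since $1/\kappa_V\to\infty$, the measure $\pi_V$ concentrates at $t=1$. The constraint gives $y(\lambda)=x$, so $\lambda=\lambda_0$.

Now let $0<\kappa<\infty$. Bounding each term of $e^{V\psi_V}$ by the largest one gives
\[
\Phi_V(t)\le\frac MV\ln2+\frac{1+\ln t-t\,\ell_{\min}}{\kappa_V},
\]
and $\ell_{\min}$ stays away from zero by (\ref{apriori}). This controls both ends of the integral (\ref{mix}). On compact subsets of $(0,\infty)$, $\Phi_V$ converges uniformly to a real-analytic function $\Phi$, which tends to $-\infty$ at both ends. Hence $\Phi$ has finitely many maximizers $t_i$. By Laplace's method, $V^{-1}\ln\bar Z_q\to r\equiv\max\Phi$, and $\pi_V\to\sum w_i\delta_{t_i}$ along a further subsequence. With $y_i=y(t_i\lambda)$, the constraint becomes $\sum w_iy_i=x$.

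Define $\ell(y)=1+\kappa\lambda\cdot(y-x)$, which is positive on $\mathcal K$. Inserting (\ref{legendre}) and maximizing first over $t$, we find
\be
r=\max_{y,t}\Big[s(y)-\frac{t\,\ell(y)-1-\ln t}\kappa\Big]
=\max_y\Big[s(y)-\frac{\ln\ell(y)}\kappa\Big].
\ee
The maximizing pairs are $(y_i,t_i)$, and they satisfy $t_i=1/\ell(y_i)$. Therefore
\be
e^{\kappa s(y)}\le e^{\kappa r}\ell(y)\quad\hbox{on }\mathcal K,
\ee
with equality exactly at the $y_i$. The right side is affine, so $F(x)\le e^{\kappa r}$. Concavity gives $F(x)\ge\sum w_ie^{\kappa s(y_i)}=e^{\kappa r}$. Thus $e^{\kappa r}\ell$ is a supporting plane of $F$ at $x$.

Any other supporting plane at $x$ lies above $e^{\kappa s}$ and has the same weighted average over the $y_i$. It must therefore touch $e^{\kappa s}$ at each $y_i$ with $w_i>0$. These are interior points, where $e^{\kappa s}$ is smooth, so the two planes coincide. Hence $F$ is differentiable at $x$, and $r$ and $\lambda$ do not depend on the subsequence.

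Finally, all the $t_i\lambda$ have the same sign of $\beta$, and $u<n\bar\epsilon$ forces this sign to be positive. The temperatures are $T_i=T/t_i=T\ell(y_i)$, whose weighted average is $T\ell(x)=T$. This proves Result~3.

\subsection{The two-temperature phase}

The envelope can be found from the conventional specific heat (\ref{c}) alone.

\result{4}{(a) There is a threshold $\kappa_c(x)$ which satisfies, with $c$ evaluated at $\mu_0$,
\be
\frac1{\max_Tc(T)}\le\kappa_c\le\frac1{c(T_0)} .
\label{kc}
\ee
For $\kappa<\kappa_c$ one has $\lambda_V\to\lambda_0$ and $P\to G_{\lambda_0}$. For $\kappa_c<\kappa<\infty$, at least two temperatures have positive weight in (\ref{limitmix}).

(b) Fix $\mu$, and suppose that $\kappa c(T)=1$ has exactly two roots, with $\kappa c>1$ between them. Then there are temperatures $T_1<T_2$, enclosing these roots, such that
\be
\int_{T_1}^{T_2}[\kappa c(T)-1]\,dT=\int_{T_1}^{T_2}[\kappa c(T)-1]\,\frac{dT}T=0 .
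\label{maxwell}
\ee
The solution with limiting multipliers $(T,\mu)$ is the FD state if $T\notin(T_1,T_2)$. For $T_1<T<T_2$ it is a mixture of two FD states, with
\be
\langle\hat n_k\rangle_q\to\frac{T_2-T}{T_2-T_1}\,f\Big(\frac{\epsilon_k-\mu}{T_1}\Big)
+\frac{T-T_1}{T_2-T_1}\,f\Big(\frac{\epsilon_k-\mu}{T_2}\Big).
\label{twoT}
\ee
On this interval the specific heat at fixed $\mu$ is exactly $1/\kappa$.}

Among all $y$ with $(1,-\mu)\cdot y=h(T)$, the FD point $(T,\mu)$ is the only one of maximal entropy, and no point of $\mathcal K$ has entropy above $s(\infty)$. The planes of Result~3 therefore correspond to the supporting lines of positive slope of $\varphi=e^{\kappa s(T)}$, regarded as a function of $h=h(T)$. Its derivatives are
\be
\frac{d\varphi}{dh}=\frac{\kappa\varphi}T,\qquad
\frac{d^2\varphi}{dh^2}=\frac{\kappa\varphi\,(\kappa c-1)}{c\,T^2}.
\label{phi}
\ee

For (a) take $\mu=\mu_0$. The point $x$ is itself a contact point exactly when
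\be
e^{\kappa[s(T')-s(T_0)]}\le1+\kappa\,\frac{h(T')-h(T_0)}{T_0}\qquad\hbox{for all }T'.
\label{criterion}
\ee
For $T'\ne T_0$ the left side is strictly convex in $\kappa$, and the two sides agree at $\kappa=0$. Hence (\ref{criterion}) holds on an interval $[0,\kappa_c]$, which defines $\kappa_c$. In the interior of this interval the inequality is strict for $T'\ne T_0$, so $x$ is the only contact point. Beyond it, $x$ is not a contact point and (\ref{limitmix}) needs at least two terms. By (\ref{phi}), $\kappa\max c\le1$ is sufficient for (\ref{criterion}) and $\kappa c(T_0)\le1$ is necessary. This gives (\ref{kc}).

In case (b), $\varphi$ is successively concave, convex and concave, with infinite slope at $T=0$ and zero slope at $T=\infty$. Its envelope thus contains a single straight segment, tangent at two interior points $T_1$ and $T_2$. Equating the two slopes in (\ref{phi}) to each other and to that of the chord gives
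\be
\kappa[s(T_2)-s(T_1)]=\ln(T_2/T_1),\qquad\kappa[h(T_2)-h(T_1)]=T_2-T_1 ,
\label{maxwell2}
\ee
which is (\ref{maxwell}). Every pair of weights is realized by choosing $x=w_1y_1+w_2y_2$, and $T=w_1T_1+w_2T_2$ gives (\ref{twoT}). The second of Eqs.~(\ref{maxwell2}) gives $d(u-\mu n)/dT=1/\kappa$. This proves Result~4.

The two-temperature phase is a statistical mixture of homogeneous states. Distinct levels remain correlated in it: their covariance tends to $w_1w_2\,\Delta f(\epsilon_k)\,\Delta f(\epsilon_l)$, where $\Delta f$ is the difference of the two FD functions. Since $g<0.44$, no band enters this phase while $(q-1)M\le2.27$. A restriction linking $q-1$ to the heat capacity was obtained by Ishihara~\cite{ishihara} as a convergence condition, and (\ref{criterion}) is a supporting-curve criterion of the kind used for generalized canonical ensembles~\cite{CETT}. Results~3 and~4 give the equilibrium state when the criterion fails.

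As an example, take the half-filled flat band of Ref.~\cite{hasegawa}, with $D=1/2W$ on $[0,2W]$ and $\mu=W$. Here $c=z^{-1}\int_0^zg\,d\xi$, with $z=W/T$. The sign of $dc/dz$ is that of $zg(z)-\int_0^zg\,d\xi$. This function starts at zero, has derivative $zg'(z)$, which is first positive and then negative, and tends to $-\pi^2/6$. So $c$ has a single peak, and (b) applies for every $\kappa>1/\max c$. For large $\kappa$,
\be
T_2\sim\frac{\kappa W}4,\qquad T_1\sim\frac{\kappa W}4\,2^{-\kappa}.
\label{flat}
\ee
To see this, note that the lower root of $\kappa c=1$ is $O(1/\kappa)$ and the upper one diverges. Thus $h(T_2)-h(T_1)\to W/4$, which gives $T_2$. Next, $s(T_2)=\ln2-O(\kappa^{-2})$ and $s(T_1)=O(T_1/W)$. The first of Eqs.~(\ref{maxwell2}) shows that $T_1$ is exponentially small, so $\kappa s(T_1)\to0$ and (\ref{flat}) follows.

\subsection{Fixed $q>1$}

Let $y_\infty=\frac12\int vD\,d\epsilon$ be the infinite-temperature point. The ray from $y_\infty$ through $x$ leaves $\mathcal K$ at a point $y_F$, and we write
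\be
x=w\,y_\infty+(1-w)\,y_F,\qquad0<w<1 .
\label{ray}
\ee
Boundary points of $\mathcal K$ correspond to step profiles. Since $u<n\bar\epsilon$, the point $y_F$ is a filled Fermi sea, with some Fermi level $\mu\in(0,\Lambda)$.

\result{5}{Let $\kappa=\infty$, which includes every fixed $q>1$. On levels that stay away from $\mu$, the state $P$ converges to the mixture of the infinite-temperature state and this Fermi sea, with weights $w$ and $1-w$. In particular,
\be
\langle\hat n_k\rangle_q\to\begin{cases}1-w/2,&\epsilon_k<\mu,\\ w/2,&\epsilon_k>\mu .\end{cases}
\label{step}
\ee
The multipliers satisfy
\be
\mu_V\to\mu,\qquad\frac1{\beta_V}\sim(q-1)V\,\frac w2\int|\epsilon-\mu|\,D\,d\epsilon .
\label{Tinf}
\ee}

Put $\zeta_V=\kappa_V\lambda_V$ and $\tau=t/\kappa_V$, and pass to a subsequence on which $\zeta_V\to\zeta$. The affine function $\ell(y)=1+\zeta\cdot(y-x)$ is nonnegative on $\mathcal K$ and equals one at $x$. It is therefore positive in the interior. In the new variable,
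\be
\pi_V(d\tau)\propto\tau^\nu\sum_\sigma e^{-V\tau\ell_\sigma}\,d\tau
=\tau^\nu e^{V[\psi_V(\tau\zeta_V)-\tau]}\,d\tau .
\label{pitau}
\ee
The limit of the bracket has derivative $-\ell(y(\tau\zeta))<0$, and $\nu=o(V)$. The mass of any interval $[\delta,1/\delta]$ is thus exponentially smaller than that of $[\delta/4,\delta/2]$. Along a further subsequence, a mass $w'$ tends to $\tau=0$ and the rest escapes to infinity. We have $w'<1$, since otherwise $x=y_\infty$.

By (\ref{pitau}), $\pi_V$ is a mixture of gamma distributions with means $(\nu+1)/V\ell_\sigma$. Mass can escape only if $\ell_{\min}\to0$. Hence $\min_{\mathcal K}\ell=0$ and $\zeta\ne0$. As $\tau\to\infty$, the profile $f(\tau\zeta_V\cdot v)$ tends to the indicator of $\zeta\cdot v<0$, whose densities $y'$ minimize $\ell$ on $\mathcal K$. The constraint reads $x=w'y_\infty+(1-w')y'$, with $y'$ on the boundary. Comparison with (\ref{ray}) gives $y'=y_F$ and $w'=w$.

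It follows that $\zeta=\zeta_1(1,-\mu)$, and $\ell(y_F)=0$ gives
\[
1/\zeta_1=(1,-\mu)\cdot(x-y_F)=\frac w2\int|\epsilon-\mu|\,D\,d\epsilon .
\]
None of these limits depends on the subsequence, which proves Result~5.

This also shows what happens if the gas with $D\propto\epsilon^{b-1}$ is regularized by an energy cutoff $\Lambda$, removed after $V\to\infty$. Equation~(\ref{ray}) gives $w=O(\Lambda^{-b-1})$, so the hot component carries a particle density $O(1/\Lambda)$. The occupation numbers tend to the zero-temperature step of density $n$, whatever the prescribed energy.

\subsection{Low temperature limit}

For $D\propto\epsilon^{b-1}$ and every $q<1$, Result~2 shows that the limiting equation of state is the FD one. Its heat capacity at low temperature is therefore
\be
C_V/N\simeq\frac{\pi^2}3\,b\,\frac T{T_F},
\ee
with no dependence on $q$. For a band with $q>1$ and finite $\kappa$, the conventional law also holds at sufficiently low temperature. Indeed, $\varphi$ is bounded, is strictly concave near $T=0$, and has infinite slope there, so (\ref{criterion}) holds strictly for small $T_0$.

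Reference~\cite{MPPP} reports an extra factor $1/(2-q)$ for $q>1$. By Result~1, that expansion starts from a divergent partition function. It also replaces by unity a quantity $\mathcal I$, which in our notation is $\ell_{\min}$. For a band, where the problem is well posed, we have just seen that $\ell_{\min}\to0$ at fixed $q$ and $x$. If instead $T$ is held fixed, $\ell_{\min}>0$ says that $U_q-\mu N_q$ exceeds its ground-state value by less than $T/(q-1)$. There is thus no extensive thermal energy at fixed $q>1$ and fixed $T$.

\section{Finite-size results for $q\sim1$: comparison with previous work}
\label{S6}

Where the limit is the FD state, the dependence on $q$ first appears in a finite-size term. Let $C=Vc(T_0)$, evaluated at $\mu_0$, and $\xi=(\epsilon-\mu_0)/T_0$. Define
\be
\gamma=\frac{q-1}{1-(q-1)C},\qquad Q(\epsilon)=\xi^2\tanh\frac\xi2-Q_0-Q_1\epsilon,
\ee
where $Q_0$ and $Q_1$ are fixed by the two conditions $\int v\,Q\,f(\xi)[1-f(\xi)]\,D\,d\epsilon=0$.

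\result{6}{Assume one of the following.

(a) The spectrum is a band, $q>1$ and $\kappa<\kappa_c$.

(b) The error in (\ref{dos}) is $O(V^{-\eta})$, with $\eta>0$, uniformly on some interval in $(0,\Lambda)$, and $q_0\le q<1$ for a fixed $q_0$ with $q_0/(1-q_0)>3/(2\eta)$.

Then, uniformly in $k$,
\be
\langle\hat n_k\rangle_q=f_k+\frac\gamma2\,f_k(1-f_k)\,Q(\epsilon_k)+o(\gamma).
\label{correction}
\ee}

For free particles in a three-dimensional box, elementary lattice-point counting gives $\eta=1/3$. Case (b) then covers every fixed $q\in(9/11,1)$, as well as $q\to1^-$ at any rate.

The saddle-point estimate of Appendix~\ref{AB} provides multipliers $\tilde\lambda_V\to\lambda_0$ such that
\be
\langle\hat n_k\rangle_q=f(\tilde\lambda_V\cdot v_k)+\frac\gamma2\,\xi_k^2f''(\xi_k)+o(\gamma)\,e^{-\epsilon_k/K}.
\label{saddle}
\ee
Multiply by $v_k/V$ and sum over $k$. Since $P$ and $G$ have the same means,
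\[
\nabla\psi_V(\tilde\lambda_V)-\nabla\psi_V(\lambda_G)=\frac\gamma2\int v\,\xi^2f''(\xi)\,D\,d\epsilon+o(\gamma).
\]
The Hessian of $\psi$ is the invertible matrix $\int vv^{T}f(1-f)D\,d\epsilon$, and $f''=f(1-f)\tanh(\xi/2)$. Hence $\tilde\lambda_V-\lambda_G=\frac\gamma2(Q_1,Q_0)+o(\gamma)$. Substitution in (\ref{saddle}), with $f'=-f(1-f)$, proves (\ref{correction}).

Hasegawa's first-order formula~\cite{hasegawa} is $f+(q-1)(\xi f'+\frac12\xi^2f'')$. Its term $\xi f'$ is a shift of the multipliers, so at equal energy and particle number it agrees with (\ref{correction}) when $|q-1|C\ll1$. Equation~(\ref{correction}) shows that the actual expansion parameter is $(q-1)C$, and it sums all powers of this parameter at order $1/V$. For fixed $q<1$ one has $\gamma\sim-1/C$. The correction then loses its dependence on $q$ and becomes an ensemble correction of the Lebowitz--Percus--Verlet type~\cite{LPV}.

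The factorization formula~\cite{FA} and the interpolation formula~\cite{hasegawa} both deform the FD function smoothly, by an amount of order $q-1$ that does not depend on $V$. Neither describes the thermodynamic limit of the problem studied here. At fixed $q$ that limit is the FD function for $q<1$ and the step (\ref{step}) for $q>1$.

\section{Conclusions}

We have determined the self-consistent Tsallis state of a large ideal Fermi gas at prescribed densities. There are four regimes:
\begin{enumerate}
\item For $q<1$, the occupation numbers and the equation of state are those of Fermi and Dirac, with the uniform bounds (\ref{KL}) and (\ref{l2}).
\item For $q>1$ and an unbounded spectrum, there is no equilibrium state.
\item For a band with $q>1$ and $(q-1)V\to\kappa<\infty$, the FD state persists for $\kappa<\kappa_c$. Above $\kappa_c$ it is replaced by a mixture of temperatures, given for a single-peaked specific heat by (\ref{maxwell}) and (\ref{twoT}).
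\item For a band with $(q-1)V\to\infty$, the occupation numbers are given by (\ref{step}).
\end{enumerate}
Two finer questions remain open. If the coexisting densities are affinely dependent, Result~3 fixes the entropy, the multipliers and the candidate temperatures, but need not fix their weights. Also, we have not proved (\ref{correction}) for small $q$ or at the threshold.

\appendix

\section{Counting configurations}
\label{AA}

We show that there are $\delta_0>0$ and $L$ such that, for large $V$, all $|x'-x|\le\delta_0$ and all $\lambda\in\mathbb R^2$,
\be
\#\{\sigma:\lambda\cdot(X_\sigma-Vx')\le0\}\ge V^{-1/2}e^{S_V(x')-L}.
\label{count}
\ee
We use the multivariate Berry--Esseen theorem~\cite{bentkus}. Let $Y_k$ be independent centered vectors in $\mathbb R^2$ whose sum has invertible covariance $\Sigma$. The theorem states that, on every convex set, the law of the sum differs from the centered Gaussian of covariance $\Sigma$ by at most an absolute constant times $\sum_k\mathbb E|\Sigma^{-1/2}Y_k|^3$.

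Let $G'=G_{\lambda'}$ be the FD state with means $Vx'$. Under $G'$, the covariance of $X=\sum v_kn_k$ lies between $V/K$ and $KV$, and the third absolute central moments add up to at most $KV$. (For an unbounded spectrum, a sufficiently remote tail is treated as one summand.) The Gaussian approximation therefore has error at most $K/\sqrt V$. Apply it to the convex set
\[
\lambda\cdot(X-Vx')\le0,\qquad|\lambda'\cdot(X-Vx')|\le L .
\]
By central symmetry, its Gaussian measure is at least half that of the strip, hence at least $L/(K\sqrt V)$ for large $V$. For a large fixed $L$, its probability under $G'$ is thus at least $V^{-1/2}$. Each configuration in it has $G'_\sigma=e^{-S_V(x')-\lambda'\cdot(X_\sigma-Vx')}\le e^{L-S_V(x')}$. This proves (\ref{count}).

We now prove the second bound in (\ref{transfer}). For $q<1$ the function
\[
\omega(z)=\ln e_q(-\lambda_V\cdot z)+\lambda_G\cdot z
\]
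is concave, with values in $[-\infty,\infty)$, and $\omega(0)=0$. Apply (\ref{count}) at $x'=x+z/V$, with $|z|\le V\delta_0$. Since $e_q$ is nondecreasing and $e_q\le\exp$,
\[
e_q(-\lambda_V\cdot z)\,V^{-1/2}e^{S_V(x')-L}\le\bar Z_q\le\bar Z_q(\lambda_G)\le e^{S_V(x)} .
\]
Taylor's formula gives $S_V(x')\ge S_V(x)+\lambda_G\cdot z-K|z|^2/V$. Hence $\omega(z)\le K\ln V$ for $|z|\le\sqrt{V\ln V}$. Concavity along rays extends this to
\[
\omega(z)\le K\ln V+K|z|\sqrt{(\ln V)/V}\qquad\hbox{for all }z .
\]
By (\ref{KL}), $\rho_\sigma/G_\sigma\le e^L\sqrt V\,e^{\omega(\delta X_\sigma)}$. Since $\nabla\psi_V(\lambda_G)=0$, we also have $\sum G_\sigma e^{\theta|\delta X_\sigma|}\le4e^{K\theta^2V}$ for small $\theta>0$. These estimates give $\sum\rho_\sigma^2/G_\sigma\le V^K$, and the Cauchy--Schwarz inequality gives the bound.

\section{Integral representations}
\label{AB}

With $\nu=1/(q-1)$ we have $P_\sigma\propto\ell_\sigma^{-\nu-1}$ and $\nu\ell_\sigma=\nu+\lambda_V\cdot\delta X_\sigma$. For $q>1$, the identity
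\[
\ell^{-\nu-1}=\frac{\nu^\nu}{\Gamma(\nu)}\int_0^\infty t^\nu e^{-\nu t\ell}\,dt
\]
gives (\ref{mix}). For $0<q<1$ one has $\nu<-1$. The same integrand, taken along a vertical line with ${\rm Re}\,t>0$, is absolutely integrable. It gives a constant multiple of $\ell^{-\nu-1}$ for $\ell>0$ and zero otherwise, so it includes the cutoff~\cite{prato,RML}. On the appropriate contour, therefore,
\be
\langle\hat n_k\rangle_q=\frac{\int e^{V\Phi_V(t)}f(t\lambda_V\cdot v_k)\,dt}{\int e^{V\Phi_V(t)}\,dt},
\label{ratio}
\ee
with $\Phi_V$ given by (\ref{Phi}) for either sign of $\kappa_V=(q-1)V$.

Under the hypotheses of Result~6 we know that $\lambda_V\to\lambda_0$. Also $|\gamma|^{-1}=|\nu-C|$ is comparable to $V+|\nu|$, by (\ref{kc}) in case (a). Since $\Phi_V'(1)\to0$ and $|\Phi_V''|\ge1/K$ near $t=1$, there is a real critical point $t_V\to1$. At this point $V\Phi_V''(t_V)=-[1+o(1)]/\gamma$, and $V\Phi_V'''=O(1/\gamma)$ in a fixed complex neighborhood. In case (b) we take the line $t=t_V+i\theta$.

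On the part of the contour with $|t-t_V|\le\delta$, for a small fixed $\delta$, the integrand is dominated by a Gaussian. In units of $e^{V\Phi_V(t_V)}$, the denominator of (\ref{ratio}) receives from this part a contribution of modulus $\sqrt{2\pi|\gamma|}\,[1+o(1)]$. The normalized first, second and absolute third moments of $t-t_V$ are
\[
m_1=O(\gamma),\qquad\gamma\,[1+o(1)],\qquad O(|\gamma|^{3/2}),
\]
and $m_1$ is real by conjugation symmetry. The first three $t$-derivatives of $f(t\lambda_V\cdot v_k)$ are $O(e^{-\epsilon_k/K})$ there. Taylor's formula now gives (\ref{saddle}), with $\tilde\lambda_V=(t_V+m_1)\lambda_V$, provided that the rest of the contour contributes $o(|\gamma|^{3/2})$ in the same units.

In case (a) the rest contributes $O(e^{-1/(K\gamma)})$. This follows from the estimates in the proof of Result~3, since for $0<\kappa<\kappa_c$ the only maximizer of $\Phi$ is $t=1$.

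In case (b), put $\xi_l'=\lambda_V\cdot v_l$ and $f_l'=f(t_V\xi_l')$. The product form of the FD partition function gives
\be
\big|e^{V[\Phi_V(t)-\Phi_V(t_V)]}\big|\le\Big(1+\frac{\theta^2}{t_V^2}\Big)^{-|\nu|/2}
\exp\Big[-\sum_lf_l'(1-f_l')(1-\cos\theta\xi_l')\Big].
\ee
The integrand of the numerator obeys the same bound, with the term $l=k$ omitted and an additional factor $f_k'$.

Restrict the sum to a compact interval $I$ on which the hypothesis of (b) holds. There $f_l'(1-f_l')\ge1/K$, and partial summation gives
\[
\sum_{\epsilon_l\in I}(1-\cos\theta\xi_l')
=V\int_I[1-\cos(\theta\lambda_V\cdot v)]\,D\,d\epsilon+O\big(V^{1-\eta}(1+|\theta|)\big).
\]
For $|\theta|\ge\delta$ the integral is bounded away from zero, by continuity and the Riemann--Lebesgue lemma. The range $\delta\le|\theta|\le V^\eta/K$ therefore contributes $O(e^{-(V+|\nu|)/K})$. On the remaining range the first factor alone gives a contribution $O\big((V^\eta/K)^{-q/(1-q)}\big)$. Both are $o(|\gamma|^{3/2})$, because $\eta q_0/(1-q_0)>3/2$. This proves (\ref{saddle}).

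\end{document}
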